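\documentclass[12pt]{amsart}

\usepackage{amsmath, amssymb, amsthm, booktabs}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fgl}{\mathfrak{gl}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\newcommand{\defi}[1]{{\bfseries\sffamily #1}}

\title{Nilmanifolds with Minimal Cohomology}
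\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the exponential growth rate of the smallest total Betti number of a two-step nilmanifold: in dimension $n$, the minimum is $3^{n/2+O(\sqrt n)}$. More generally, for every prime $p$, the minimum over Carnot nilmanifolds of step less than $p$ lies between $p^{n/(p-1)}$ and $p^{n/(p-1)+4\sqrt n}$. Thus the Euler characteristic estimate of Deninger and Singhof gives the optimal rate. For arbitrary step $k$, we show that the logarithm of the minimum is asymptotic to $n\log k/k$ whenever $k\to\infty$ and $k=o(\sqrt n)$. The upper bounds come from Kostant's theorem and a sharp inequality for products of Vandermonde determinants. Finally, we show that the dimensions of the layers of a nearly minimal example must be nearly proportional to $(p-1,p-2,\dots,1)$.
\end{abstract}

\maketitle

\tableofcontents

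\section{Introduction}

The Betti numbers of an $n$-dimensional torus add up to $2^n$. For a nilmanifold, which is an iterated circle bundle, the sum can be much smaller. This paper asks how small it can be when the dimension is large and the nilpotency class is given.

A nilmanifold is a compact quotient $\Gamma\backslash N$ of a simply connected nilpotent Lie group by a discrete subgroup. By Nomizu's theorem \cite{Nomizu}, its real cohomology is that of the Lie algebra $\fn$ of $N$. So the quantity of interest is
\[
  \beta(\fn)=\sum_i \dim \rH^i(\fn).
\]
Dixmier \cite{Dixmier} proved that $\beta(\fn)\ge 2\dim\fn$. Much of the later work on lower bounds is motivated by Halperin's toral rank conjecture and concerns two-step or graded Lie algebras \cite{DS, CJ, Tirao, GKT}. Its main tool is an estimate of Deninger and Singhof \cite{DS}, which bounds $\beta(\fn)$ from below by a graded Euler characteristic.

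An Euler characteristic can miss most of the cohomology, so it is not clear that this estimate has the right order of growth. For two-step algebras of dimension $n$ it gives $\beta(\fn)\ge 3^{n/2}$, and the standard families with known cohomology are exponentially larger than this. The Heisenberg algebras \cite{Santharoubane} and the free two-step algebras \cite{GKT} have $\beta(\fn)=2^{n-o(n)}$. Products of three-dimensional Heisenberg algebras have $\beta(\fn)=6^{n/3}$, where $6^{1/3}\approx1.817$, while $3^{1/2}\approx1.732$. Our first result closes this gap.

\begin{theorem}\label{thm:twostep}
Every $n$-dimensional nilmanifold of step at most two has total Betti number at least $3^{n/2}$. For every $n$, there is one whose total Betti number is at most $3^{n/2+4\sqrt n}$.
\end{theorem}

This is the case $p=3$ of a statement about higher step. A Lie algebra is Carnot if it has a grading $\fn=\fn_1\oplus\dots\oplus\fn_k$ in which $\fn_1$ generates. This is automatic in step at most two. Let $B_k(n)$ be the least total Betti number of an $n$-dimensional nilmanifold whose Lie algebra is Carnot of step at most $k$.

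\begin{theorem}\label{thm:main}
Let $n,k\ge1$, and let $p$ be a prime with $p>k$. Then
\[
  p^{\,n/(p-1)}\ \le\ B_k(n)\ \le\ (k+1)^{\,n/k+4\sqrt n}.
\]
In particular, for every prime $p$,
\[
  \lim_{n\to\infty} B_{p-1}(n)^{1/n}=p^{1/(p-1)}.
\]
\end{theorem}

The bounds are uniform in $k$, so they also apply when the step grows with the dimension.

\begin{corollary}\label{cor:allsteps}
If $k\to\infty$ and $k^2/n\to0$, then
\[
  \log B_k(n)=(1+o(1))\,\frac{n\log k}{k}.
\]
\end{corollary}

The lower bound in Theorem~\ref{thm:main} is a quick consequence of the Deninger--Singhof estimate, as we explain in Section~\ref{sec:lower}. The new part is the upper bound. In Section~\ref{sec:upper} we consider strictly block upper-triangular matrices with $r=k+1$ blocks of the same size $m$. Kostant's theorem decomposes their cohomology into irreducible representations indexed by the ways of splitting $\{1,\dots,rm\}$ into $r$ sets of size $m$. For fixed $r$, the number of summands is exponential in $m$, while the dimension of the Lie algebra is quadratic in $m$. So the largest summand determines the growth rate. We show that a largest summand is obtained by splitting into residue classes modulo $r$, and its dimension has the required rate.

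\medskip

In these examples, the dimensions of the layers are proportional to $(k,k-1,\dots,1)$. In Section~\ref{sec:layers} we show that this is forced.

\begin{theorem}\label{thm:layers}
For every odd prime $p$ there is a constant $C_p$ with the following property. Let $\fn=\fn_1\oplus\dots\oplus\fn_{p-1}$ be a graded real or complex Lie algebra of dimension $n\ge1$, and suppose that $\beta(\fn)\le p^{n/(p-1)}e^{\eps n}$ for some $\eps>0$. Then
\[
  \left|\frac{\dim\fn_w}{n}-\frac{p-w}{\binom p2}\right|\le C_p\sqrt\eps
  \qquad (1\le w\le p-1).
\]
\end{theorem}

For instance, a two-step nilmanifold whose total Betti number is least in its dimension $n$ has first Betti number $2n/3+O(n^{3/4})$. The proof uses the nonvanishing of Dirichlet $L$-functions at $1$ for both even and odd characters.

\begin{remark}
We do not determine the exact growth rate of $B_k(n)$ for a fixed $k$ such that $k+1$ is composite. For $k=3$, Theorem~\ref{thm:main} places it between $5^{1/4}$ and $4^{1/3}$. Our lower bounds do not cover ungraded Lie algebras of step at least three, and we do not settle the toral rank conjecture, which compares $\beta(\fn)$ with the dimension of the center.
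\end{remark}

\noindent {\bf Related work.} For a two-step algebra whose center has dimension $z$ and codimension $v$, Deninger and Singhof proved that $\beta(\fn)\ge2^z$. Tirao \cite{Tirao} improved this to $2^{z+\lceil v/2\rceil}$. Grassberger, King and Tirao \cite{GKT} improved it further by computing the total dimension of the homology of the free two-step algebras, which are also nilradicals of parabolic subalgebras. Formulas for total ranks arising from Kostant's theorem, with a view toward total rank conjectures in commutative algebra, are given by Sam, VandeBogert and Weyman \cite{SVW}.

The small cohomology of Heisenberg algebras underlies the counterexamples of Iyengar and Walker \cite{IW} to several algebraic rank conjectures. The constant $p^{1/(p-1)}$ also occurs in a lower bound for the homology of free $(\Z/p)^d$-complexes, due to VandeBogert and Walker and announced in \cite{VandeBogert}. We use neither of these results. Estimates by roots of unity like the one in Section~\ref{sec:lower} are known in physics as Witten index bounds; see, for example, \cite{Tierz}. Products of the form $\prod_w(1-t^w)^{r-w}$, whose powers are the Euler characteristics of our examples, were used by Atkinson \cite{Atkinson} in connection with a problem of Erd\H{o}s and Szekeres.

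\section{Background}

\subsection{Nilmanifolds and graded Lie algebras}

All Lie algebras are finite dimensional over $\R$ or $\C$. Their cohomology has trivial coefficients and is computed by the Chevalley--Eilenberg complex $\bigwedge^\bullet\fn^*$. We call $\beta(\fn)$ the \defi{total Betti number}. It is unchanged by complexification, and the K\"unneth formula gives
\begin{equation}\label{eq:kunneth}
  \beta(\fn\times\fn')=\beta(\fn)\,\beta(\fn').
\end{equation}

A \defi{grading of depth $k$} is a decomposition $\fn=\fn_1\oplus\dots\oplus\fn_k$ such that $[\fn_v,\fn_w]\subseteq\fn_{v+w}$, where $\fn_w=0$ for $w>k$. The subspaces $\fn_w$ are the \defi{layers}, and they are allowed to be zero. If $\fn_1$ generates $\fn$, then $\fn$ is \defi{Carnot} of step at most $k$. This property is preserved by products. If $[\fn,[\fn,\fn]]=0$, then $\fn$ is Carnot of step at most two: take $\fn_2=[\fn,\fn]$ and let $\fn_1$ be any complement.

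By a theorem of Malcev \cite{Malcev}, a real nilpotent Lie algebra belongs to a nilmanifold if and only if it has a basis with rational structure constants. All of our examples have such a basis.

\subsection{Kostant's theorem}\label{ss:kostant}

Fix $r,m\ge1$ and set $N=rm$. We regard an $N\times N$ matrix as an $r\times r$ array of $m\times m$ blocks. Let $\fl\cong\fgl_m^{\times r}$ be the Lie algebra of block diagonal matrices, and let $\fu(r,m)$ be the Lie algebra of strictly block upper-triangular matrices. Then
\[
  \dim\fu(r,m)=\binom r2m^2.
\]
Give the block in position $(s,s')$ degree $s'-s$. With this grading, $\fu(r,m)$ is Carnot of step $r-1$, and its layer of degree $w$ has dimension $(r-w)m^2$. The matrix units form a basis with integer structure constants. We also set $\fu(r,0)=0$.

We identify the weights of $\fl$ with sequences of length $N$, divided into $r$ consecutive segments of length $m$. If $\mu\in\Z^N$ is weakly decreasing on each segment, let $V_\mu$ be the irreducible complex representation of $\fl$ with highest weight $\mu$. The Weyl dimension formula reads
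\begin{equation}\label{eq:weyl}
  \dim V_\mu=\prod\frac{\mu_a-\mu_b+b-a}{b-a},
\end{equation}
where the product is over the pairs $a<b$ that lie in the same segment. Put $\rho=(N,N-1,\dots,1)$. We need the following case of \cite[Theorem 5.14]{Kostant}.

\begin{theorem}[Kostant]\label{thm:kostant}
Over $\C$, there is an isomorphism of $\fl$-modules
\[
  \rH^i(\fu(r,m))\cong\bigoplus_\sigma V_{\sigma\rho-\rho}.
\]
The sum is over the permutations $\sigma\in S_N$ with exactly $i$ inversions for which $\sigma\rho$ is decreasing on each segment.
\end{theorem}

\subsection{Character sums}

Let $p$ be an odd prime, let $\zeta=e^{2\pi\ii/p}$, and let $\chi$ be a character of $(\Z/p)^\times$. Recall that $\chi$ is \defi{even} if $\chi(-1)=1$ and \defi{odd} otherwise. Define
\[
  A(\chi)=\sum_{u=1}^{p-1}\chi(u)\log|1-\zeta^u|,
  \qquad
  A'(\chi)=\sum_{u=1}^{p-1}\chi(u)\cot\frac{\pi u}{p}.
\]

\begin{lemma}\label{lem:dirichlet}
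If $\chi$ is even, then $A(\chi)\ne0$. If $\chi$ is odd, then $A'(\chi)\ne0$.
\end{lemma}

\begin{proof}
For the trivial character, $A(\chi)=\log p$. For the other characters we use the classical finite formulas for $L(1,\chi)$; see \cite[Chapter 4]{Washington}. If $\chi$ is even and nontrivial, then $A(\chi)=-\tau(\chi)L(1,\overline\chi)$, where the Gauss sum $\tau(\chi)$ has absolute value $\sqrt p$. If $\chi$ is odd, then the partial fraction expansion of the cotangent gives $A'(\chi)=(2p/\pi)L(1,\chi)$. These $L$-values are nonzero by Dirichlet's theorem.
\end{proof}

\section{The lower bound}\label{sec:lower}

Let $\fn$ have a grading of depth $k$, and set
\[
  P_\fn(t)=\prod_{w=1}^k(1-t^w)^{\dim\fn_w}.
\]
Deninger and Singhof \cite{DS} showed that $\beta(\fn)$ is at least the sum of the absolute values of the coefficients of $P_\fn$. We only need the following form of their estimate, and we include its proof.

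\begin{lemma}\label{lem:DS}
If $|t|=1$, then $|P_\fn(t)|\le\beta(\fn)$.
\end{lemma}

\begin{proof}
Give $\fn_w^*$ weight $w$. The differential of $\bigwedge^\bullet\fn^*$ preserves weights, so taking the Euler characteristic in each weight $j$ gives
\[
  P_\fn(t)=\sum_{i,j}(-1)^i\dim\Big(\bigwedge^i\fn^*\Big)_j\,t^j
  =\sum_{i,j}(-1)^i\dim\rH^i(\fn)_j\,t^j.
\]
Now use the triangle inequality.
\end{proof}

\begin{proposition}\label{prop:lower}
Let $\fn$ be an $n$-dimensional Lie algebra with a grading of depth $k$, and let $p>k$ be prime. Then $\beta(\fn)\ge p^{n/(p-1)}$.
\end{proposition}

\begin{proof}
Let $\zeta=e^{2\pi\ii/p}$. For $1\le w\le k$, the number $\zeta^w$ is a primitive $p$th root of unity, so
\begin{equation}\label{eq:norm}
  \prod_{j=1}^{p-1}(1-\zeta^{jw})=p.
\end{equation}
Hence $\prod_{j=1}^{p-1}P_\fn(\zeta^j)=p^n$. By Lemma~\ref{lem:DS}, each of these $p-1$ factors has absolute value at most $\beta(\fn)$.
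\end{proof}

\begin{remark}
If $p$ is odd and $n\ge1$, then equality never holds. Indeed, $\fn$ has Euler characteristic zero, so $\beta(\fn)$ is even and $\beta(\fn)^{p-1}\ne p^n$. By \eqref{eq:kunneth}, the rate $p^{1/(p-1)}$ cannot be reached by taking products of finitely many fixed algebras.
\end{remark}

\section{The upper bound}\label{sec:upper}

We first estimate $\beta(\fu(r,m))$, and then combine these algebras to reach every dimension.

\subsection{Description in terms of set partitions}

For a set of integers $X=\{x_1<\dots<x_m\}$, define
\[
  \Delta(X)=\prod_{1\le a<b\le m}\frac{x_b-x_a}{b-a}.
\]
Let $\Pi(r,m)$ be the set of tuples $(X_1,\dots,X_r)$ of disjoint $m$-element subsets of $\{1,\dots,rm\}$.

\begin{proposition}\label{prop:sum}
We have
\[
  \beta(\fu(r,m))=\sum_{(X_1,\dots,X_r)\in\Pi(r,m)}\Delta(X_1)\cdots\Delta(X_r).
\]
\end{proposition}

\begin{proof}
Given a permutation $\sigma$ as in Theorem~\ref{thm:kostant}, let $X_s$ be the set of entries in the $s$th segment of $\sigma\rho$. As the number of inversions varies, this gives a bijection between these permutations and $\Pi(r,m)$. Put $\mu=\sigma\rho-\rho$. Since $\rho_a-\rho_b=b-a$, we have
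\[
  \mu_a-\mu_b+b-a=(\sigma\rho)_a-(\sigma\rho)_b.
\]
So the factors in \eqref{eq:weyl} that come from the $s$th segment multiply to $\Delta(X_s)$.
\end{proof}

\begin{example}\label{ex:borel}
If $m=1$, then every term is $1$. So the algebra $\fu(s,1)$ of strictly upper-triangular $s\times s$ matrices has dimension $\binom s2$ and total Betti number $s!$. The case $r=3$, $m=2$ is worked out in Appendix~\ref{app:table}.
\end{example}

\subsection{The largest summand}

The next lemma is the main estimate. Its proof groups the pairs in each set according to the difference of their positions in that set. The same device is used to find the ground states of one-dimensional lattice gases with convex interactions \cite{Hubbard, PU}.

\begin{lemma}\label{lem:vandermonde}
For every $(X_1,\dots,X_r)\in\Pi(r,m)$, we have
\[
  \Delta(X_1)\cdots\Delta(X_r)\le r^{\,r\binom m2}.
\]
Equality holds when the $X_s$ are the residue classes modulo $r$.
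\end{lemma}

\begin{proof}
Write $X_s=\{x_{s,1}<\dots<x_{s,m}\}$. The left side equals $D_1\cdots D_{m-1}$, where
\[
  D_g=\prod_{s=1}^r\ \prod_{a=1}^{m-g}\frac{x_{s,a+g}-x_{s,a}}{g}.
\]
Fix $g$, and let $q=r(m-g)$ be the number of factors in $D_g$. The numbers $x_{s,a+g}$ that occur in $D_g$ are $q$ distinct elements of $\{1,\dots,rm\}$, so their sum is at most the sum of the $q$ largest elements of this set. Likewise, the sum of the numbers $x_{s,a}$ that are subtracted is at least the sum of the $q$ smallest elements. Therefore
\[
  \sum_{s=1}^r\ \sum_{a=1}^{m-g}(x_{s,a+g}-x_{s,a})\le q(rm-q)=qrg.
\]
Thus the factors of $D_g$ are positive numbers with arithmetic mean at most $r$. The inequality of arithmetic and geometric means gives $D_g\le r^{r(m-g)}$. Multiplying over $g$ proves the bound.

If the $X_s$ are the residue classes modulo $r$, then every factor of every $D_g$ equals $r$.
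\end{proof}

\begin{proposition}\label{prop:block}
For $r\ge1$ and $m\ge0$, we have
\[
  \beta(\fu(r,m))\le r^{\,r(m^2+m)/2}.
\]
\end{proposition}

\begin{proof}
The case $m=0$ is clear. For $m\ge1$, an element of $\Pi(r,m)$ is determined by a function $\{1,\dots,rm\}\to\{1,\dots,r\}$, so $|\Pi(r,m)|\le r^{rm}$. Proposition~\ref{prop:sum} and Lemma~\ref{lem:vandermonde} give
\[
  \beta(\fu(r,m))\le r^{rm}\cdot r^{\,rm(m-1)/2}=r^{\,r(m^2+m)/2}. \qedhere
\]
\end{proof}

\begin{remark}
For $r\ge2$, the main term $rm^2/2$ of the exponent is $\dim\fu(r,m)/(r-1)$. It is optimal among graded Lie algebras with the same layer dimensions, whether or not $r$ is prime. To see this, let $\zeta=e^{2\pi\ii/r}$. Pairing $w$ with $r-w$ gives
\[
  \prod_{w=1}^{r-1}|1-\zeta^w|^{r-w}=\prod_{w=1}^{r-1}|1-\zeta^w|^{r/2}=r^{r/2}.
\]
By Lemma~\ref{lem:DS}, every such algebra has total Betti number at least $r^{rm^2/2}$.
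\end{remark}

\subsection{Arbitrary dimension}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The lower bound follows from Proposition~\ref{prop:lower} and Nomizu's theorem.

For the upper bound, set $r=k+1$ and write
\[
  n=\binom r2M+h,\qquad 0\le h<\binom r2.
\]
By Lagrange's theorem, $M=m_1^2+\dots+m_4^2$ for some integers $m_i\ge0$. By Gauss's theorem on triangular numbers, $h=\binom{s_1}2+\binom{s_2}2+\binom{s_3}2$ for some integers $s_j\ge1$. Since $h<\binom r2$, each $s_j$ is less than $r$. Define
\[
  \fn=\prod_{i=1}^4\fu(r,m_i)\times\prod_{j=1}^3\fu(s_j,1).
\]
This is a Carnot algebra of dimension $n$ and step at most $k$. It has integer structure constants, so it belongs to a nilmanifold.

By Example~\ref{ex:borel}, $\beta(\fu(s_j,1))=s_j!\le r^{s_j-1}$. Together with \eqref{eq:kunneth} and Proposition~\ref{prop:block}, this gives
\begin{equation}\label{eq:threeterms}
  \log_r\beta(\fn)\le\frac{rM}2+\frac r2\sum_{i=1}^4m_i+\sum_{j=1}^3(s_j-1).
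\end{equation}
The first term is $(n-h)/k\le n/k$. For the other two we use the Cauchy--Schwarz inequality, together with $r/(r-1)\le2$ and $(s-1)^2\le2\binom s2$:
\[
  \frac r2\sum_{i=1}^4m_i\le r\sqrt M=\sqrt{\frac{2r(n-h)}{r-1}}\le2\sqrt{n-h},
  \qquad
  \sum_{j=1}^3(s_j-1)\le\sqrt{6h}.
\]
By Cauchy--Schwarz once more, $2\sqrt{n-h}+\sqrt{6h}\le\sqrt{10n}<4\sqrt n$. So the right side of \eqref{eq:threeterms} is at most $n/k+4\sqrt n$, as required.

The statement about the limit follows by taking $k=p-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:twostep}]
Every nilpotent Lie algebra of step at most two is Carnot. Apply Theorem~\ref{thm:main} with $k=2$ and $p=3$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:allsteps}]
Let $p$ be the least prime greater than $k$. For $k\ge2$, Theorem~\ref{thm:main} gives
\[
  \frac{k}{p-1}\cdot\frac{\log p}{\log k}
  \ \le\ \frac{k\log B_k(n)}{n\log k}
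  \ \le\ \Big(1+\frac{4k}{\sqrt n}\Big)\frac{\log(k+1)}{\log k}.
\]
By the prime number theorem, $p/k\to1$ as $k\to\infty$. So both bounds tend to $1$.
\end{proof}

\section{The layers of a nearly minimal algebra}\label{sec:layers}

In this section, $p$ is an odd prime. We write
\[
  c=\frac{\log p}{p-1},\qquad \zeta=e^{2\pi\ii/p},\qquad
  \theta_j=\frac{2\pi j}p\quad(1\le j\le p-1).
\]
For $y=(y_1,\dots,y_{p-1})\in\R^{p-1}$ and $\theta$ near one of the $\theta_j$, define
\[
  f_y(\theta)=\sum_{w=1}^{p-1}y_w\log|1-e^{\ii w\theta}|,
  \qquad\text{so that}\qquad
  f_y'(\theta)=\frac12\sum_{w=1}^{p-1}wy_w\cot\frac{w\theta}2.
\]
When $y$ records the relative dimensions of the layers of a nearly minimal algebra, we will see that each $\theta_j$ is nearly a critical point of $f_y$, with value nearly $c$. We first show that the values and derivatives at these points determine $y$.

\begin{lemma}\label{lem:injective}
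The linear map
\[
  \Lambda\colon\R^{p-1}\to\R^{2(p-1)},\qquad
  y\mapsto\big(f_y(\theta_j),\,f_y'(\theta_j)\big)_{1\le j\le p-1}
\]
is injective.
\end{lemma}

\begin{proof}
Suppose that $\Lambda(y)=0$. Put $z_w=wy_w$, and regard $y$ and $z$ as functions on $(\Z/p)^\times$. For any character $\chi$ of this group, the substitution $u=jw$ gives
\begin{align*}
  0&=\sum_j\chi(j)f_y(\theta_j)=A(\chi)\sum_w\overline\chi(w)y_w,\\
  0&=2\sum_j\chi(j)f_y'(\theta_j)=A'(\chi)\sum_w\overline\chi(w)z_w.
\end{align*}
By Lemma~\ref{lem:dirichlet}, $y$ is orthogonal to every even character and $z$ is orthogonal to every odd character. Hence $y_{p-w}=-y_w$ and $z_{p-w}=z_w$. These two equations give $-(p-w)y_w=wy_w$, so $y_w=0$.
\end{proof}

\begin{lemma}\label{lem:center}
Define $x^*\in\R^{p-1}$ by $x^*_w=(p-w)/\binom p2$. Then $f_{x^*}(\theta_j)=c$ and $f'_{x^*}(\theta_j)=0$ for all $j$.
\end{lemma}

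\begin{proof}
The substitution $w\mapsto p-w$ preserves $|1-\zeta^{jw}|$, and $x^*_w+x^*_{p-w}=2/(p-1)$. Hence
\[
  f_{x^*}(\theta_j)=\frac1{p-1}\sum_{w=1}^{p-1}\log|1-\zeta^{jw}|=c.
\]
The same substitution preserves $wx^*_w$ and changes the sign of $\cot(\pi jw/p)$. So $f'_{x^*}(\theta_j)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:layers}]
We will take $C_p\ge1$, so we may assume that $\eps\le1$. Put $x_w=\dim\fn_w/n$. These numbers are nonnegative and add up to $1$. Since $f_x(\theta)=\frac1n\log|P_\fn(e^{\ii\theta})|$, Lemma~\ref{lem:DS} and the hypothesis give
\begin{equation}\label{eq:ceiling}
  f_x(\theta)\le c+\eps.
\end{equation}
On the other hand, \eqref{eq:norm} gives $\sum_jf_x(\theta_j)=(p-1)c$. Therefore
\begin{equation}\label{eq:values}
  c-(p-2)\eps\le f_x(\theta_j)\le c+\eps\qquad(1\le j\le p-1).
\end{equation}

Next we bound the derivatives. Let $\eta=\pi/p^2$. If $|\theta-\theta_j|\le\eta$ and $1\le w\le p-1$, then the distance from $w\theta$ to $2\pi\Z$ is at least $\pi/p$. So $f_x$ is smooth on these intervals, and there it satisfies $|f_x''|\le K$ for a constant $K$ that depends only on $p$. For $0<\delta\le\eta$ and either choice of sign, Taylor's formula gives
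\[
  f_x(\theta_j\pm\delta)\ge f_x(\theta_j)\pm\delta f_x'(\theta_j)-\frac{K\delta^2}2.
\]
Combining this with \eqref{eq:ceiling} and \eqref{eq:values}, we get
\[
  |f_x'(\theta_j)|\le\frac{(p-1)\eps}\delta+\frac{K\delta}2.
\]
Taking $\delta=\eta\sqrt\eps$ bounds the right side by a constant multiple of $\sqrt\eps$.

By this estimate, \eqref{eq:values} and Lemma~\ref{lem:center}, every coordinate of $\Lambda(x-x^*)$ has absolute value at most $K'\sqrt\eps$, where $K'$ depends only on $p$. By Lemma~\ref{lem:injective}, $\Lambda$ has a linear left inverse, which we can choose depending only on $p$. Applying it gives $|x_w-x_w^*|\le C_p\sqrt\eps$ for all $w$.
\end{proof}

\begin{corollary}
Fix an odd prime $p$. If $\fn$ is the Lie algebra of a nilmanifold that attains the minimum $B_{p-1}(n)$, then
\[
  \dim\fn_w=\frac{p-w}{\binom p2}\,n+O(n^{3/4})\qquad(1\le w\le p-1).
\]
In particular, the first Betti number is $2n/p+O(n^{3/4})$.
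\end{corollary}

\begin{proof}
By Theorem~\ref{thm:main}, we can apply Theorem~\ref{thm:layers} with $\eps=4\log p/\sqrt n$. The first Betti number of a Carnot algebra is $\dim\fn_1$.
\end{proof}

\appendix

\section{Tables for $r=3$, $m=2$}\label{app:table}

The two-step algebra $\fu(3,2)$ has dimension $12$. Table~\ref{tab:pairs} lists the $15$ ways to split $\{1,\dots,6\}$ into three unordered pairs, together with the product $\Delta(X_1)\Delta(X_2)\Delta(X_3)$. Each entry accounts for $6$ summands in Theorem~\ref{thm:kostant}. The largest product is $27$. It comes from the residue classes modulo $3$, as in Lemma~\ref{lem:vandermonde}.

\begin{table}[ht]
\begin{tabular}{cr@{\qquad\qquad}cr@{\qquad\qquad}cr}
\toprule
pairs & product & pairs & product & pairs & product\\
\midrule
$12,34,56$ & 1  & $13,26,45$ & 8  & $15,24,36$ & 24\\
$12,35,46$ & 4  & $14,23,56$ & 3  & $15,26,34$ & 16\\
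$12,36,45$ & 3  & $14,25,36$ & 27 & $16,23,45$ & 5\\
$13,24,56$ & 4  & $14,26,35$ & 24 & $16,24,35$ & 20\\
$13,25,46$ & 12 & $15,23,46$ & 8  & $16,25,34$ & 15\\
\bottomrule
\end{tabular}
\medskip
\caption{Dimensions of the irreducible summands of $\rH^\bullet(\fu(3,2))$.}
\label{tab:pairs}
\end{table}

The products add up to $174$, so $\beta(\fu(3,2))=6\cdot174=1044$. In the same dimension, the lower bound of Theorem~\ref{thm:twostep} is $3^6=729$, and a product of four three-dimensional Heisenberg algebras has total Betti number $6^4=1296$. Sorting the summands by the number of inversions gives Table~\ref{tab:betti}.

\begin{table}[ht]
\begin{tabular}{c|ccccccccccccc}
$i$ & 0&1&2&3&4&5&6&7&8&9&10&11&12\\
\hline
$\dim\rH^i$ & 1&8&24&67&137&186&198&186&137&67&24&8&1
\end{tabular}
\medskip
\caption{Betti numbers of $\fu(3,2)$.}
\label{tab:betti}
\end{table}

\begin{thebibliography}{SVW25}

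\bibitem[Atk61]{Atkinson}
F.~V. Atkinson, \emph{On a problem of Erd\H{o}s and Szekeres}, Canad. Math. Bull. \textbf{4} (1961), 7--12.

\bibitem[CJ97]{CJ}
G.~Cairns and B.~Jessup, \emph{New bounds on the Betti numbers of nilpotent Lie algebras}, Comm. Algebra \textbf{25} (1997), 415--430.

\bibitem[DS88]{DS}
C.~Deninger and W.~Singhof, \emph{On the cohomology of nilpotent Lie algebras}, Bull. Soc. Math. France \textbf{116} (1988), 3--14.

\bibitem[Dix55]{Dixmier}
J.~Dixmier, \emph{Cohomologie des alg\`ebres de Lie nilpotentes}, Acta Sci. Math. (Szeged) \textbf{16} (1955), 246--250.

\bibitem[GKT02]{GKT}
J.~Grassberger, A.~King, and P.~Tirao, \emph{On the homology of free 2-step nilpotent Lie algebras}, J. Algebra \textbf{254} (2002), 213--225.

\bibitem[Hub78]{Hubbard}
J.~Hubbard, \emph{Generalized Wigner lattices in one dimension and some applications to tetracyanoquinodimethane (TCNQ) salts}, Phys. Rev. B \textbf{17} (1978), 494--505.

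\bibitem[IW18]{IW}
S.~B. Iyengar and M.~E. Walker, \emph{Examples of finite free complexes of small rank and small homology}, Acta Math. \textbf{221} (2018), 143--158.

\bibitem[Kos61]{Kostant}
B.~Kostant, \emph{Lie algebra cohomology and the generalized Borel--Weil theorem}, Ann. of Math. (2) \textbf{74} (1961), 329--387.

\bibitem[Mal49]{Malcev}
A.~I. Malcev, \emph{On a class of homogeneous spaces}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{13} (1949), 9--32.

\bibitem[Nom54]{Nomizu}
K.~Nomizu, \emph{On the cohomology of compact homogeneous spaces of nilpotent Lie groups}, Ann. of Math. (2) \textbf{59} (1954), 531--538.

\bibitem[PU78]{PU}
V.~L. Pokrovsky and G.~V. Uimin, \emph{On the properties of monolayers of adsorbed atoms}, J. Phys. C \textbf{11} (1978), 3535--3549.

\bibitem[SVW25]{SVW}
S.~V Sam, K.~VandeBogert, and J.~Weyman, \emph{Kostant $\rho$-decomposition of homology I. Finite-dimensional representations}, arXiv:2510.01343 (2025).

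\bibitem[San83]{Santharoubane}
L.~J. Santharoubane, \emph{Cohomology of Heisenberg Lie algebras}, Proc. Amer. Math. Soc. \textbf{87} (1983), 23--28.

\bibitem[Tie26]{Tierz}
M.~Tierz, \emph{BPS spectra of $\operatorname{Tr}[\Psi^p]$ matrix models for odd $p$}, arXiv:2604.27164 (2026).

\bibitem[Tir00]{Tirao}
P.~Tirao, \emph{A refinement of the toral rank conjecture for 2-step nilpotent Lie algebras}, Proc. Amer. Math. Soc. \textbf{128} (2000), 2875--2878.

\bibitem[Van26]{VandeBogert}
K.~VandeBogert, \emph{Carlsson's conjecture and the generalized total rank conjecture in characteristic two}, arXiv:2607.22844 (2026).

\bibitem[Was97]{Washington}
L.~C. Washington, \emph{Introduction to cyclotomic fields}, 2nd ed., Graduate Texts in Mathematics, vol.~83, Springer, New York, 1997.

\end{thebibliography}

\end{document}
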